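# Deconfinement throughout the Mott Lobes of a Majorana Josephson Array

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Josephson array of Xu and Fu, where Majorana bound states allow charge-$e$ tunnelling, without expanding in the tunnelling amplitude $t_2$. We prove that every vison costs at least $t_2^4/[512(U+t_2)^3]$, for any charging energy $U$, any Cooper pair tunnelling and any offset charges. We then prove that a Mott charge gap alone makes the array a $Z_2$ liquid: on a torus it has four locally indistinguishable ground states, with exponentially small splitting and a uniform gap above them. The fractionalized phase therefore fills every Mott lobe, and the visons stay gapped at the superconductor-insulator transition. The fourfold degeneracy is also shown to survive in the charge-$2e$ superconductor.

## I. Introduction

In an ordinary Josephson array charge moves in Cooper pairs, and the insulating states form the Mott lobes of a quantum rotor model [1]. When the islands carry Majorana bound states, single electrons can tunnel as well [2]. Xu and Fu [3] showed that such an array is exactly a $Z_2$ gauge theory coupled to charge-$e$ rotors. At fourth order in the tunnelling they found a ring exchange term. It gives an energy to the $Z_2$ fluxes, or visons, and turns the insulator into the $Z_2$ liquid of the toric code [4]. They also argued that this liquid meets the superconductor at an XY transition of a charge-$e$ boson, which requires the visons to remain gapped there.

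The array has since been proposed as a platform for surface codes [5], but our knowledge of its topological phase rests on expansions, dualities and field theory. Terhal, Hassler and DiVincenzo [6] mapped a grounded version to Ising models with signs. They checked on small lattices that the ground state has no flux, and conjectured an exponentially small splitting up to the transition. Roy, Terhal and Hassler [7] proposed the phase diagram with Cooper pair tunnelling. Ziesen, Hassler and Roy [8] computed the vison gap to sixth order at zero offset charge, and found perturbative evidence for topological order in the insulator and in the charge-$2e$ superconductor. Rigorous vison gaps are known in other models: for gauged fermions by reflection positivity, which needs half filling and reflection symmetry [9], and for a blockade model at weak drive [10].

In this work we prove a vison gap at all couplings and for arbitrary offset charges (Theorem 1). We use it to show that the whole of each Mott lobe is a $Z_2$ liquid (Theorem 2). Neither proof needs a small parameter, translation invariance or particle-hole symmetry. Finally we establish the topological degeneracy inside the charge-$2e$ superconductor (Theorem 3).

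## II. A single ring

We begin with one electron on a ring of $\ell$ islands. With real amplitudes $x_i$ and link signs $\sigma_i$, its tunnelling energy is $-t_2\sum_i\sigma_ix_ix_{i+1}$. The ring holds a vison when $\prod_i\sigma_i=-1$.

Dropping the signs and replacing $x_i$ by $|x_i|$ never raises the energy. This is the diamagnetic inequality, which is known to be strict for bosons on a finite lattice [11]. It gives no uniform bound, because the gain can disappear when one amplitude vanishes. The remedy is to add a little weight to every island while the signs are removed.

**Lemma 1.** *Let $\prod_i\sigma_i=-1$ and $\eta>0$, and define $a$ by $\sqrt\eta\,\sinh a=\max_i|x_i|$. Then*

$$F\equiv\sum_{i=1}^{\ell}\Big[\sqrt{(x_i^2+\eta)(x_{i+1}^2+\eta)}-\sigma_ix_ix_{i+1}\Big]\ \ge\ \ell\eta\cosh\frac{2a}{\ell}.$$

*For $\ell=4$ this gives $F\ge2\eta^{3/4}S^{1/4}$, where $S=\sum_ix_i^2$.*

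*Proof.* Write $x_i=\sqrt\eta\sinh a_i$, and label the islands so that $|a_1|=a$. Put $\tilde a_i=\sigma_1\cdots\sigma_{i-1}a_i$, so that $\tilde a_{\ell+1}=-\tilde a_1$. The $i$th term of $F$ equals $\eta\cosh(\tilde a_i-\tilde a_{i+1})$. The $\ell$ arguments add up to $\pm2a$, and convexity of $\cosh$ gives the first bound. For $\ell=4$, use $\cosh(a/2)\ge(\tfrac12\sinh a)^{1/2}$ and $\max_i|x_i|\ge\sqrt S/2$. ∎

The gain grows as $\eta^{3/4}$, while the charging energy of the added weight will be linear in $\eta$. Balancing the two produces the scale $t_2^4/U^3$ without perturbation theory.

## III. Two dimensions, the vison gap

Now place the islands on an $L\times L$ torus, with $L\ge4$ even. Island $j$ has electron number $n_j\in\mathbb Z$, phase $\phi_j=2\theta_j$ and four Majorana fermions $\gamma_{j,1},\dots,\gamma_{j,4}$. The operator $e^{i\theta_j}$ raises $n_j$ by one. For a link $b=(j,k)$ let $\theta_b=\theta_j-\theta_k$. The model of Ref. [3] is

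$$H=V(n)-\sum_b\big[t_2\,\sigma_b\cos\theta_b+t_1\cos2\theta_b\big],\qquad V(n)=U\sum_j(n_j-\bar n_j)^2,\tag{1}$$

with $\sigma_{j,j+x}=i\gamma_{j,2}\gamma_{j+x,1}$ and $\sigma_{j,j+y}=i\gamma_{j,3}\gamma_{j+y,4}$. Physical states satisfy

$$G_j\equiv\gamma_{j,1}\gamma_{j,2}\gamma_{j,3}\gamma_{j,4}(-1)^{n_j}=1 .$$

We take $U,t_2>0$ and $t_1\ge0$, and give each island its own real offset $\bar n_j$. The total charge $N=\sum_jn_j$ is conserved.

The $\sigma_b$ commute with each other and with $H$. Their eigenvalues label a basis $|\sigma\rangle$ of the Majorana space, and $G_j$ reverses the four links at $j$. The Majorana product in $G_j$ equals $(i\gamma_{j,1}\gamma_{j,2})(i\gamma_{j,4}\gamma_{j,3})$. Regrouping these factors into links gives one minus sign for each row and each column, so

$$\prod_jG_j=(-1)^N\prod_b\sigma_b .$$

For a set $X$ of islands let $G_X=\prod_{j\in X}G_j$. It leaves $\sigma$ unchanged only if $X$ is empty or the whole lattice. As in Ref. [9], the map

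$$I_\sigma\psi=2^{-(L^2+1)/2}\sum_XG_X\,(\psi\otimes|\sigma\rangle)\tag{2}$$

therefore identifies the rotor states having $(-1)^N=\prod_b\sigma_b$ with the physical states in the gauge class of $\sigma$. It turns $H$ into the rotor Hamiltonian $h_\sigma$, which is Eq. (1) with the $\sigma_b$ read as numbers.

A vison is a plaquette on which the product of the $\sigma_b$ is $-1$. The number $N_v$ of visons is even. There are four classes without visons, corresponding to periodic or antiperiodic boundary conditions in each direction. Since $L$ is even, all four contain exactly the even values of $N$.

We write $E_\sigma(N)$ for the lowest level of $h_\sigma$ at charge $N$. For $\sigma\equiv1$ we write simply $h$ and $E(N)$.

**Theorem 1.** *For all couplings, all offsets, all $N$ and all $\sigma$,*

$$E_\sigma(N)\ \ge\ E(N)+N_v\Delta_v,\qquad \Delta_v=\frac{t_2^4}{512\,(U+t_2)^3}.\tag{3}$$

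*Proof.* Let $\psi(n)$ be a real normalized ground state of $h_\sigma$ in the charge basis, and let $\rho=\psi^2$. From it we build a trial state for $h$.

Let $e_j$ denote one electron on island $j$, and put $\delta_b=e_j-e_k$. In the state $\sqrt\rho$, the expectations of $\cos\theta_b$ and $\cos2\theta_b$ are $A_{\delta_b}(\rho)$ and $A_{2\delta_b}(\rho)$, where

$$A_\delta(\rho)=\sum_n\sqrt{\rho(n)\rho(n+\delta)} .$$

This functional is concave, which is the lattice form of the convexity of kinetic energy in the density [12]. It is also invariant under shifts of $n$. For any probability distribution $\mu$ of shifts it follows that

$$A_\delta(\mu*\rho)\ \ge\ A_\delta(\rho)\ \ge\ \Big|\sum_n\psi(n)\psi(n+\delta)\Big| .\tag{4}$$

For each vison plaquette $p$, let $\mu_p$ be the following random shift. Each of the 12 transfers $e_i-e_k$ between distinct corners of $p$ has probability $\epsilon\le8^{-4}$, and otherwise nothing moves. Apply these shifts independently at all visons, and call the resulting distribution $\tilde\rho$.

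The shifts have zero mean and $V$ is quadratic. The mean of $V$ therefore rises by exactly $24U\epsilon N_v$, whatever the offsets. By Eq. (4), the $t_1$ energy of $\sqrt{\tilde\rho}$ is no higher than that of $\psi$. The variational principle gives

$$E(N)\le E_\sigma(N)+24U\epsilon N_v-t_2\sum_bg_b,\tag{5}$$

where

$$g_b=A_{\delta_b}(\tilde\rho)-\sigma_b\sum_n\psi(n)\psi(n+\delta_b)\ \ge0 .$$

Fix a vison $p$ and number its corners $1,\dots,4$ cyclically. Convolutions commute, so Eq. (4) gives $A_\delta(\tilde\rho)\ge A_\delta(\mu_p*\rho)$. The other visons can thus be ignored.

For each configuration $m$ of charge $N-1$, put $x_i=\psi(m+e_i)$ and $S=\sum_ix_i^2$. Then $\sum_mS=4$, and

$$(\mu_p*\rho)(m+e_i)\ \ge\ (1-12\epsilon)x_i^2+\epsilon\sum_{k\ne i}x_k^2=(1-13\epsilon)x_i^2+\epsilon S .$$

Apply Lemma 1 to the amplitudes $\sqrt{1-13\epsilon}\,x_i$ with $\eta=\epsilon S$. We also have $\sum_i\sigma_ix_ix_{i+1}\le S/\sqrt2$, since the top eigenvalue of this quadratic form is $\cos(\pi/4)$. Summing over $m$,

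$$\sum_{b\in p}g_b\ \ge\ 4\Big[2(1-13\epsilon)^{1/4}\epsilon^{3/4}-\frac{13\epsilon}{\sqrt2}\Big]\ \ge\ 8\epsilon^{3/4}-38\epsilon .$$

Each link borders two plaquettes, so Eq. (5) yields

$$E_\sigma(N)-E(N)\ \ge\ N_v\big[4t_2\epsilon^{3/4}-24(U+t_2)\epsilon\big].$$

The choice $\epsilon^{1/4}=t_2/[8(U+t_2)]$ gives Eq. (3). ∎

The bound has the correct order at both ends. For $t_2\ll U$, integer offsets and $t_1=0$, fourth order perturbation theory gives $5t_2^4/8U^3$ per vison. For $t_2\gg U$ the bound is proportional to $t_2$, and reversing one link makes two visons at a cost of at most $2t_2$.

The proof used $V$ only through its mean increase under the shifts. It therefore holds for any positive capacitance matrix, including long-range ones. One replaces $2U$ by the largest value of the quadratic part of $V$ on a transfer within a plaquette.

At even $N$, Theorem 1 shows that the ground energy of the array is exactly $E(N)$. Below $E(N)+2\Delta_v$, its spectrum is exactly the union of the rotor spectra for the four boundary conditions. This remains true at the superconductor-insulator transition, and it is the reduction to a charge-$e$ boson on which the critical theory of Ref. [3] rests.

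## IV. Two dimensions, the Mott lobes

The Mott lobes are the regions in which the charge gap of the rotor model,

$$\Delta_c(N)=E(N+1)+E(N-1)-2E(N),$$

is bounded below uniformly in $L$. We take $N$ even, which is automatic at integer filling.

**Theorem 2.** *Let $t_1=0$ and $\Delta_c(N)\ge\Delta>0$. There are positive constants $L_0,C,c$, depending only on $\Delta$ and the couplings, such that for $L\ge L_0$ and any offsets:*

1. *The array has four eigenstates $\Psi_1,\dots,\Psi_4$ of charge $N$, one in each class without visons, with energies in $[E(N),E(N)+Ce^{-cL}]$.*
2. *Every other level of charge $N$ lies at least $\min(\Delta/9,\,2\Delta_v)$ above $E(N)$.*
3. *Let $O$ be a bounded operator that commutes with $N$ and the $G_j$ and is supported in a square of side at most $L/2$. Then*
$$\big|\langle\Psi_a|O|\Psi_{a'}\rangle-\delta_{aa'}\langle\Psi_1|O|\Psi_1\rangle\big|\le C\|O\|e^{-cL}.$$

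*The same holds for any $t_1\ge0$ if $\Delta$ is instead a lower bound on the gap of $h$ at fixed $N$.*

We first pass from the charge gap to the gap at fixed $N$. We then show that this gap survives a twist of the boundary conditions, and finally insert the twist continuously.

The first step is an auxiliary fact about the rotor model. Its proof combines duplicate variables [13] with the decomposition of Eulerian orientations into pairings [14]. Let $E'(N)$ be the second level of $h$ at charge $N$.

**Lemma 2.** *For $t_1=0$, $\ E'(N)-E(N)\ge\Delta_c(N)\ge0$.*

*Proof.* Let $K(n',n)=\langle n'|e^{-\beta h}|n\rangle$. Choose a configuration $m$ of charge $N-1$ and islands $j\ne k$. Put $x=m+e_j$, $y=m+e_k$ and $m^+=m+e_j+e_k$. We claim that each of the products

$$K(x,x)K(y,y),\qquad K(y,x)K(x,y),\qquad K(m^+,m^+)K(m,m)\tag{6}$$

is at most the sum of the other two.

By Trotter's formula, $e^{-\beta h}$ is the strong limit of $T(e^{-\tau V}T)^{M-1}$ with $\tau=\beta/M$. Here $T$ is the product of $1+\tfrac12\tau t_2e^{i(\theta_i-\theta_{i'})}$ over ordered pairs of neighbours. It suffices to prove the claim at finite $M$.

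A matrix element is then a sum over conserved flows $f$ on a graph with $M$ layers. A directed hopping edge carries $f\in\{0,1\}$, with weight $w(f)=(\tau t_2/2)^f$. A time edge on island $i$ carries $f\in\mathbb Z$, with weight $w(f)=e^{-\tau U(f-\bar n_i)^2}$.

A product in Eq. (6) is a sum over two flows $f,f'$. Put $s=f+f'$ and $d=f-f'$. The boundary values of $s$ are the same for all three products, so we may fix $s$. On each edge the weights of $d$ have the generating function

$$P(z)=\sum_{d\equiv s\ (\mathrm{mod}\,2)}w\Big(\frac{s+d}2\Big)w\Big(\frac{s-d}2\Big)z^d .$$

On a hopping edge, $P$ is a positive multiple of $1$ or of $z+z^{-1}$. On a time edge it is a positive multiple of $\sum_{d\equiv s}q^{d^2}z^d$ with $q=e^{-\tau U/2}$, and the offset appears only in the prefactor. By Jacobi's triple product, this sum is a positive multiple of

$$\prod_{r\ge1}(1+q^{8r-4}z^2)(1+q^{8r-4}z^{-2})\quad\text{or}\quad(z+z^{-1})\prod_{r\ge1}(1+q^{8r}z^2)(1+q^{8r}z^{-2}),$$

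for even or odd $s$ respectively. Since

$$(1+\lambda z^2)(1+\lambda z^{-2})=(1-\lambda)^2+\lambda(z+z^{-1})^2,$$

every $P$ is a power series in $z+z^{-1}$ with nonnegative coefficients.

The power $(z+z^{-1})^r$ counts the orientations of $r$ parallel edges by their net flow. The sum over $d$ is therefore a nonnegative combination of orientation counts on multigraphs, with the same coefficients for all three products.

Attach legs $1,2$ to islands $j,k$ in the first layer, and legs $3,4$ to $j,k$ in the last. We must count orientations with equal inflow and outflow at each vertex. The incoming legs are $\{1,4\}$, $\{1,3\}$ and $\{1,2\}$ for the three products.

At a vertex of degree $2r$, a balanced orientation admits exactly $r!$ pairings of incoming with outgoing half-edges. We may thus sum over pairings first, with a factor $1/r!$ at each vertex. A choice of pairings splits the graph into loops and two paths between legs. Each loop has two orientations, and each path must join an incoming leg to an outgoing one.

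Let $W_i\ge0$ be the total weight of pairings that join leg $1$ to leg $i$. The three products equal $W_2+W_3$, $W_2+W_4$ and $W_3+W_4$, which proves the claim.

Now let $\varphi_0>0$ and $\varphi_1$ be the two lowest real eigenvectors of $h$ at charge $N$. The ratio $\varphi_1/\varphi_0$ is not constant, so it differs on some pair $x,y$ related by one hop. The Cauchy–Binet formula and the claim give

$$e^{-\beta[E(N)+E'(N)]}\big[\varphi_0(x)\varphi_1(y)-\varphi_0(y)\varphi_1(x)\big]^2\le K(x,x)K(y,y)-K(x,y)^2\le e^{-\beta[E(N+1)+E(N-1)]}.$$

Letting $\beta\to\infty$ proves the first inequality. The third product in Eq. (6) is at most $2e^{-2\beta E(N)}$. Ground states are strictly positive, so the same limit gives $\Delta_c\ge0$. ∎

From here on we use only $E'(N)-E(N)\ge\Delta$, and $t_1\ge0$ is arbitrary. Define $h(\alpha)$, with $\alpha=(\alpha_x,\alpha_y)$, by shifting $\theta_b$ by $\alpha_\nu$ on the links crossing a straight cut perpendicular to direction $\nu$. The four classes without visons correspond to $\alpha\in\{0,\pi\}^2$. Let $E_\alpha\le E'_\alpha$ be the two lowest levels at charge $N$.

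Insensitivity to a twist is usually derived by assuming a gap at every $\alpha$ [15]. Here that assumption can be proved.

**Lemma 3.** *For every $\alpha$, $\ E_\alpha\ge E(N)$ and $E'_\alpha\ge E(N)+\Delta/9$.*

*Proof.* In the charge basis, the energy of $\psi$ under $h(\alpha)$ is at least the energy of $|\psi|$ under $h$. This gives the first bound.

Let $\psi$ be a uniformly random unit vector in the complex span of the two lowest eigenvectors $\psi_1,\psi_2$ of $h(\alpha)$. The mean of $|\psi(n)|$ is $\tfrac23(|\psi_1(n)|^2+|\psi_2(n)|^2)^{1/2}$. By Cauchy–Schwarz, the mean of $\sum_n\varphi_0(n)|\psi(n)|$ is at most $2\sqrt2/3$.

For some $\psi$ in the span, $|\psi|$ therefore has weight at least $1/9$ orthogonal to $\varphi_0$. Its energy under $h$ is at least $E(N)+\Delta/9$, and is at most $E'_\alpha$. ∎

*Proof of Theorem 2.* Statement 2 follows from Lemma 3 and Theorem 1. For the others we use the Gaussian filter of Hastings and Koma [16] and the two-cut argument of Watanabe [15]. Below, $C$ may change from line to line.

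Suppose that $E_\alpha\le E(N)+\Delta'$, where $\Delta'=\Delta/18$. By Lemma 3 the ground state of $h(\alpha)$ is then unique, with gap at least $\Delta'$. Vary the twist on one cut, and let $B$ be the corresponding derivative of $h(\alpha)$, so that $\|B\|\le(t_2+2t_1)L$. Let $A$ be a fixed bounded operator that conserves $N$ and is supported at distance $r$ from that cut.

The Lieb–Robinson bound holds for bounded nearest neighbour interactions and arbitrary on-site terms [17]. It gives

$$\|[A(s),B]\|\le CL^2\|A\|\|B\|e^{v|s|-r},$$

with $C$ and $v$ depending only on $t_1,t_2$. In terms of the excitation energies $\omega_k\ge\Delta'$,

$$\partial_\alpha\langle A\rangle=-\sum_{k>0}\frac{A_{0k}B_{k0}+B_{0k}A_{k0}}{\omega_k}.$$

Replace $1/\omega_k$ by $(1-e^{-\omega_k^2/2\lambda^2})/\omega_k$. The error is at most $2\|A\|\|B\|e^{-\Delta'^2/2\lambda^2}/\Delta'$. Up to a phase, the new sum equals

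$$\tfrac12\int ds\ \mathrm{sgn}(s)\,\mathrm{erfc}\big(\lambda|s|/\sqrt2\big)\,\langle[A(s),B]\rangle .$$

Take $s_0=r/2v$ and $\lambda^2=\Delta'/s_0$. Use the Lieb–Robinson bound for $|s|<s_0$, and $\mathrm{erfc}(u)\le e^{-u^2}$ for $|s|>s_0$. The result is

$$|\partial_\alpha\langle A\rangle|\le CL^3\|A\|e^{-r/\xi},\qquad\xi=\max(2,\,4v/\Delta').\tag{7}$$

Now $\partial_\alpha E_\alpha=\langle B\rangle$. If a second twist is placed on a parallel cut half way around the torus, the energy depends only on the sum of the two twists. Hence $\partial_\alpha^2E_\alpha$ is the derivative of $\langle B\rangle$ with respect to the distant twist, and Eq. (7) gives

$$|\partial_\alpha^2E_\alpha|\le CL^4e^{-L/2\xi}.$$

Follow the straight paths $(0,0)\to(\pi,0)\to(\pi,\pi)$ and $(0,0)\to(0,\pi)$. The function $E_\alpha$ is even under $\alpha\to-\alpha$ and $2\pi$-periodic in each component, so its slope vanishes at the start of each segment. As long as $E_\alpha\le E(N)+\Delta'$, integration gives

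$$E_\alpha-E(N)\le CL^4e^{-L/2\xi}.$$

For large $L$ the right side is below $\Delta'$. By continuity the condition then never fails along the paths. This proves statement 1, and shows that Eq. (7) holds along the whole of each path.

For statement 3, let $R$ be the square supporting $O$. The products of $\sigma_b$ along a row and a column that avoid $R$ commute with $O$ and distinguish the four states. The off-diagonal elements therefore vanish.

For the diagonal elements, Eq. (2) gives

$$I_\sigma^\dagger OI_\sigma=\tfrac12\sum_X\langle\sigma|OG_X|\sigma\rangle=\sum_{X\subset R}\langle\sigma|OG_X|\sigma\rangle .$$

Indeed, a term vanishes unless $X$ contains all or none of the complement of $R$, and complementary sets contribute equally. The result is a rotor operator $A$ supported in $R$, with $\|A\|\le\|O\|$, which depends only on the signs inside $R$.

Place both cuts at distance at least $L/4-1$ from $R$. Then $A$ is the same in the four classes, and integrating Eq. (7) along the paths proves statement 3. ∎

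The hypothesis of Theorem 2 holds in an explicit region. Let $t_1=0$, let $\nu$ be an integer, and suppose that

$$|\bar n_j-\nu|\le\delta\ \text{ for all } j,\qquad t_2<U\big(\tfrac14-\delta^2\big).\tag{8}$$

This is the mean-field lobe [1], with arbitrary offset disorder allowed inside it. We check that it has a charge gap.

Shift $\nu$ to zero. Let $\Omega$ and $\chi$ be the positive ground states at any two consecutive charges $N$ and $N+1$. Put $\omega=E(N+1)-E(N)$, $u_j=e^{i\theta_j}$ and $f_j=\langle\chi|u_j|\Omega\rangle>0$. Since $[h,u_j]+2U\bar n_ju_j=U(2n_j-1)u_j$, a second commutator gives

$$(\omega+2U\bar n_j)^2f_j=\Big\langle\chi\Big|\,U^2(2n_j-1)^2u_j+Ut_2\sum_{k\sim j}(u_j^2u_k^\dagger-u_k)\,\Big|\Omega\Big\rangle\ \ge\ U^2f_j-Ut_2\sum_{k\sim j}f_k .$$

At the island where $f_j$ is largest, this yields $|\omega|\ge\sqrt{U^2-4Ut_2}-2U\delta>0$. Thus no addition energy changes sign as $t_2$ grows from zero, and

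$$\Delta_c(\nu L^2)\ge2\Big(\sqrt{U^2-4Ut_2}-2U\delta\Big).$$

For uniform offsets the liquid is also connected to the perturbative regime. At zero offset, Ginibre's inequality [13,18] states that imaginary-time correlations $\langle\cos\sum_im_i\theta_{j_i}(\tau_i)\rangle$, with integer $m_i$, are nondecreasing in $t_1$ and $t_2$. The decay rate of $\langle\cos[\theta_j(\tau)-\theta_j(0)]\rangle$ is $\Delta_c/2$, and a uniform offset does not change $\Delta_c$. So at integer filling $\Delta_c$ is nonincreasing in $t_2$, and every point of the lobe is joined to the toric code regime of Ref. [3] by uniformly gapped Hamiltonians.

Fractionalization is visible in the addition spectrum. An odd total charge requires at least two visons. At $t_1=0$ and even $N$, the ground energies $\mathcal E$ of the array therefore satisfy

$$\mathcal E(N+1)+\mathcal E(N-1)-2\mathcal E(N)\ \ge\ \Delta_c(N)+4\Delta_v\ \ge\ 4\Delta_v .$$

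The boson gap closes at the edge of a lobe, but the electron gap never does.

## V. Two dimensions with Cooper pair tunnelling

A large $t_1$ condenses Cooper pairs. The array is then gapless and Theorem 2 does not apply. Nevertheless $2\pi$ slips of $\phi_j$ can still make the system insensitive to the boundary conditions of single electrons, as proposed in Refs. [7,8].

**Theorem 3.** *Let $\bar n_j=0$, let $t_1\ge0$ be arbitrary, and put $\kappa=\sqrt{1+t_1/U}$. If $t_2\le Ue^{-9\kappa}/40$, then the four classes without visons satisfy*

$$0\le E_\sigma(0)-E(0)\le CL^42^{-L}$$

*for large $L$, with $C$ depending only on the couplings.*

*Proof.* At zero offset, $h_\sigma$ is a Laplacian in $\theta$ plus a real potential. Its overall ground state is unique and positive in $\theta$, so it has $N=0$. We may therefore work with $Z_\sigma(\beta)=\mathrm{Tr}\,e^{-\beta h_\sigma}$, traced over all charges. We expand its Feynman–Kac integral in the manner of Fortuin and Kasteleyn [19].

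Divide $\beta=M\tau$ into slices of length $\tau=1/(2\kappa U)$, and call one island during one slice a cell. After removing a constant independent of $\sigma$, each link and slice carries two factors,

$$\exp\int t_2(1+\sigma_b\cos\theta_b)\qquad\text{and}\qquad\exp\int t_1(1+\cos2\theta_b).$$

Write each factor $w$ as $1+(w-1)$. We say that the single bond, or the pair bond, is absent in the first term and present in the second.

The heat kernel $p(\theta)$ of one cell is a periodized Gaussian. Pairing opposite images shows that $p_*\le p(\theta)\le p(0)$, where $p_*=e^{-\pi^2/(4U\tau)}p(0)$. In each cell insert $1=p_*/p+(1-p_*/p)$, with $p$ evaluated at the phase increment of the cell. Call the cell marked in the first term.

In this way $Z_\sigma$ becomes a sum of nonnegative weights, one for each pattern of bonds and marks. Call a cell cut if it is marked and its eight adjacent bonds are absent. The path inside a cut cell integrates to the constant $p_*$, whatever its endpoints.

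Group the uncut cells into clusters, joining those that are consecutive in time or linked by a present single bond. Suppose that no cluster contains a loop winding around the spatial torus. Since $\sigma$ has no visons, we can then give the uncut cells signs that agree on consecutive cells and multiply to $\sigma_b$ across each present single bond.

Shift $\theta$ by $\pi$ in the cells of negative sign. This preserves the free measure, the marks and the pair bonds, and it removes $\sigma$. Such a pattern has the same weight in all four classes. Hence $Z_\sigma\ge(1-\mathcal P)Z_+$, where $\mathcal P$ is the probability of a winding loop in the periodic class.

Given the paths, all bonds and marks are independent. A single bond is present with probability at most $q=2t_2\tau$. A cell is cut with probability at least

$$\exp\Big[-\frac{\pi^2}{4U\tau}-8(t_1+t_2)\tau\Big]\ \ge\ e^{-9\kappa}\equiv r .$$

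The hypothesis gives $q\le r/40$.

A winding loop contains a self-avoiding path with $k=L-1$ present single bonds, separated by straight runs in time of signed lengths $m_1,\dots,m_{k-1}$. Run $i$ has $\max(|m_i|-1,0)$ interior cells. These are uncut and touch none of the $k$ bonds. At least half of all the interior cells lie on one sublattice, and cells on one sublattice are cut independently. Using

$$\sum_{m\in\mathbb Z}(1-r)^{\max(|m|-1,0)/2}\le 5/r,$$

we obtain

$$\mathcal P\le ML^2(4q)^k(5/r)^{k-1}\le ML^22^{-(L-1)} .$$

Choose $M=\lfloor2^{L-2}/L^2\rfloor$, so that $\mathcal P\le\frac12$. Then

$$\tfrac12e^{-\beta E(0)}\le Z_\sigma(\beta)\le e^{-(\beta-\tau)E_\sigma(0)}Z_\sigma(\tau).$$

Since $\ln Z_\sigma(\tau)\le CL^2$ and $E(0)\le0$, it follows that $(M-1)\tau[E_\sigma(0)-E(0)]\le CL^2$. This is the upper bound, and the lower bound is contained in Theorem 1. ∎

The region of Theorem 3 contains a superconductor. At $t_2=0$, the square lattice rotor model has ground state long-range order in $\langle\cos(\phi_j-\phi_k)\rangle$ once $t_1/U$ exceeds a constant [18,20]. By Ginibre's inequality, $t_2$ can only increase this correlation. There is therefore an open set of couplings with Cooper pair long-range order, gapped visons and an exponentially accurate fourfold degeneracy. The exponent of the threshold, proportional to $\sqrt{t_1/U}$, has the form of the semiclassical phase slip estimate in Ref. [8].

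## VI. Summary

We have shown that visons in the Majorana Josephson array are gapped at every coupling and for every pattern of offset charges. For the Hamiltonian of Xu and Fu, a Mott charge gap is then enough to give a gapped, fourfold degenerate and locally indistinguishable ground space. The deconfined phase found at fourth order thus extends over the whole of each Mott lobe. Its degeneracy also persists into a charge-$2e$ superconductor.

Several questions remain open. The constant in $\Delta_v$ is not optimal, and we have not derived the critical exponents of the rotor transition. In the superconductor we have proved the degeneracy but not local indistinguishability. In a Bose glass, which has no charge gap, only Theorem 1 applies. Intra-island Majorana tunnelling makes the visons mobile and is not covered by these results.
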